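\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\Eq#1{Eq.~(\ref{#1})}
\def\Sec#1{Sec.~\ref{#1}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Strangeness Neutrality and the Analytic Structure of\\ Baryon-Strangeness Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strangeness neutrality ties the strangeness chemical potential to the baryon-strangeness correlation through $\partial\mu_{S0}/\partial\mu_B=C_{BS}/3$. We determine the analytic structure of the solution of this relation in hadronic matter. For a Boltzmann gas, including all multi-strange baryons and antibaryons, we prove that $C_{BS}$ is the convolution of a fixed thermal kernel with a spectral function that lies between zero and one. This yields sharp, spectrum-independent bounds on $C_{BS}$, on its slope and on $\mu_{S0}$ at every $\mu_B$. The neutrality condition itself creates a branch point on the line $\Im\mu_B=\pi T$, although the pressure of the gas is entire. We find the radius of convergence $R$ of the strangeness-neutral expansion in $\mu_B/T$ exactly and show that $\pi^2<R^2\le\pi^2+\ln^2[3/C_{BS}(T,0)-1]$. Pad\'e approximants built from the same Taylor coefficients give convergent two-sided bounds at all $\mu_B$. The singularity survives quantum statistics and interactions under explicit conditions on the Fourier coefficients of the pressure. For $T\to0$ it restricts the expansion to $\mu_B<m_\Lambda-m_K\approx620$ MeV.
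\end{abstract}

\section{Introduction}

At vanishing baryon chemical potential $\mu_B$, hadronic matter turns into a quark-gluon plasma through a crossover \cite{Aoki}. Whether this crossover ends in a critical endpoint (CEP) at large $\mu_B$ is a central open question about the phase diagram of Quantum Chromodynamics (QCD). The matter produced in heavy-ion collisions has zero net strangeness. A comparison with experiment therefore requires the strangeness chemical potential $\mu_S$ to be tuned to a value $\mu_{S0}(T,\mu_B)$ at which the strangeness density vanishes.

Rennecke, Fu and Pawlowski \cite{RFP,FPR} showed that the slope of $\mu_{S0}$ in $\mu_B$ measures the baryon-strangeness correlation $C_{BS}$ of Koch, Majumder and Randrup \cite{KMR}. The same identity is used in lattice simulations \cite{Bellwied15,Borsanyi22}. Within a low-energy model, they found that $C_{BS}$ exceeds unity at large $\mu_B$ and peaks at the chiral transition. The neutrality condition has since been solved numerically in functional QCD, with a CEP at $(T,\mu_B)=(92,696)$ MeV \cite{Fu26}. On the lattice it is solved order by order in $\mu_B/T$ \cite{Bazavov17,Bollweg24}, and the resulting series are used to estimate the distance to the nearest singularity of the pressure \cite{Bollweg22}.

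The differential relation alone leaves two questions open. First, it does not say how large or how steep $C_{BS}$ can become without a change of the degrees of freedom. Second, it does not say where its series solution converges. Singularities at complex $\mu_B$ are known to arise from critical behavior \cite{Stephanov}, from repulsive interactions \cite{Taradiy} and from the nuclear liquid-gas transition \cite{Savchuk}. The Boltzmann hadron gas, whose pressure is entire, serves as the singularity-free baseline in searches for them \cite{Adam,Clarke}.

In this work we answer both questions for hadronic matter. We derive a spectral representation of $C_{BS}$, \Eq{eq:spec}, and sharp bounds that follow from it. We then show that at strangeness neutrality the baseline is not free of singularities, and determine its radius of convergence, \Eq{eq:radius}. These results are exact for a Boltzmann gas. Finally, we extend the existence and location of the singularity to interacting matter, \Eq{eq:general}, under stated conditions. To our knowledge, neither the representation nor this limit on strangeness-neutral expansions has been given before.

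\section{Strangeness neutrality}\label{sec:strn}

We consider isospin-symmetric matter, $\mu_Q=0$, at fixed temperature, and write
\begin{align}
\mu=\frac{\mu_B}{T}\,,\qquad \sigma=\frac{\mu_S}{T}\,,\qquad
\hat p=\frac{p}{T^4}\,,\qquad
\chi^{BS}_{ij}=\partial_\mu^i\partial_\sigma^j\,\hat p(\mu,\sigma)\,.
\end{align}
The strangeness density in units of $T^3$ is $N(\mu,\sigma)=\chi_1^S$. Let $\sigma_0(\mu)=\mu_{S0}/T$ be the solution of $N=0$ through the origin, and let $P(\mu)=\hat p(\mu,\sigma_0(\mu))$ be the neutral pressure. Differentiation along this solution gives the relation of \cite{RFP,FPR} and its counterparts for the pressure,
\begin{align}\label{eq:rel}
\sigma_0'=\frac13\,C_{BS}=-\frac{\chi_{11}^{BS}}{\chi_2^S}\,,\qquad
P'=\chi_1^B\,,\qquad
P''=\chi_2^B-\frac{(\chi_{11}^{BS})^2}{\chi_2^S}\,.
\end{align}
We write $\sigma_0=s_1\mu+s_3\mu^3+\dots$ and $C_0=C_{BS}(T,0)=3s_1$.

\Eq{eq:rel} indicates that a complex zero of $\chi_2^S$ can make the neutral quantities singular where $\hat p$ is regular. This already happens in the classic gas of kaons and singly strange hyperons, $\hat p=K\cosh\sigma+Y_1\cosh(\mu-\sigma)$, see e.g.\ \cite{KMuR}. With $u_0=\ln(K/Y_1)>0$ one has
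\begin{align}\label{eq:toy}
\sigma_0=\frac12\ln\frac{1+e^{\mu-u_0}}{1+e^{-\mu-u_0}}\,,\qquad
C_{BS}=\frac32\,\frac{\cosh\mu+e^{-u_0}}{\cosh\mu+\cosh u_0}\,.
\end{align}
The limit $C_{BS}\to3/2$ at large $\mu$ is the estimate for kaon-hyperon matter in \cite{KMR}. Note that \Eq{eq:toy} is singular at $\mu=\pm u_0\pm i\pi$.

At these points the strangeness fugacity vanishes or diverges, so $\Xi$ and $\Omega$ baryons cannot be added as a small correction. With them, neutrality is an equation of sixth degree, which is usually solved numerically or on special lines \cite{Letessier}. We will control its solution without solving it.

\section{Low-energy QCD and the sector expansion}\label{sec:sectors}

Baryon number and strangeness are integers, so the pressure is $2\pi i$-periodic in $\mu$ \cite{RW} and in $\sigma$. Suppose that it is analytic around the plane of imaginary chemical potentials. Together with charge conjugation this gives the sector expansion
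\begin{align}\label{eq:sectors}
\hat p=\sum_{b,s}p_{bs}\cosh(b\mu-s\sigma)\,,
\end{align}
where $b\ge1$, $s\in\mathbb Z$, or $b=0$, $s\ge0$. The real coefficients $p_{bs}$ can be computed on the lattice \cite{Bazavov13,Bellwied21}. We write $K=p_{01}$ and $Y_k=p_{1k}$, and assume $K,Y_1,Y_2,Y_3>0$ and $Y_0\ge0$.

By a \emph{Boltzmann gas} we mean the case
\begin{align}\label{eq:gas}
\hat p=p_{00}+K\cosh\sigma+\sum_{k=0}^3Y_k\cosh(\mu-k\sigma)\,,\qquad
N=K\sinh\sigma-\sum_{k=1}^3kY_k\sinh(\mu-k\sigma)\,.
\end{align}
No assumption is made about masses, widths or the number of resonances. Interactions that only change these coefficients are included. For real $\mu$, $N$ increases strictly with $\sigma$, so $\sigma_0$ is unique, odd and real-analytic. We will use one of the two conditions
\begin{align}
K&>|Y_1-3Y_3|\,,\label{eq:weak}\\
K&>Y_1+4Y_2+9Y_3\,.\label{eq:strong}
\end{align}
The second implies the first. It says that baryons carry less than half of $\chi_2^S$ at zero density. Both follow from the value of
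\begin{align}
C_0=\frac{3\,(Y_1+2Y_2+3Y_3)}{K+Y_1+4Y_2+9Y_3}
\end{align}
if $Y_1\ge3Y_3$, as for the physical spectrum. Then \Eq{eq:weak} is equivalent to $C_0<3/2$, and \Eq{eq:strong} holds whenever $C_0<3/4$. The latter range extends roughly up to the crossover, where $\mu_S/\mu_B\approx1/4$ \cite{Bollweg24}.

All our results rest on two statements about the complex zeros of $N$.

\medskip
\noindent\textbf{(A)} \emph{Consider a Boltzmann gas obeying \Eq{eq:weak}. For $0<\Im\mu<\pi$, $N(\mu,\cdot)$ has exactly one zero with $0<\Im\sigma<\pi/2$. This zero is simple and is the analytic continuation of $\sigma_0$.}

\medskip
To prove this, set $\mu=x+i\theta$, $z=e^\mu$ and $\lambda=e^\sigma$. Then
\begin{align}\label{eq:poly}
2\lambda^3N=\frac{3Y_3}{z}\lambda^6+\frac{2Y_2}{z}\lambda^5+\Big(K+\frac{Y_1}{z}\Big)\lambda^4-(K+Y_1z)\lambda^2-2Y_2z\lambda-3Y_3z\,.
\end{align}
We count the roots in the open first quadrant of the $\lambda$-plane. No root is zero or infinite. For real $\sigma$,
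\begin{align}
\Im N=-\sin\theta\,\sum_kkY_k\cosh(x-k\sigma)<0\,,
\end{align}
so no root is positive. For $\sigma=a+i\pi/2$ with real $a$, put $\eta=\mu-2a$. \Eq{eq:gas} becomes
\begin{align}
N=i\cosh a\,\big[K+(Y_1-3Y_3)\cosh\eta\big]+\sinh\eta\,\big[2Y_2+i(Y_1+3Y_3)\sinh a\big]\,.
\end{align}
Since $\Im\eta=\theta$, we have $\sinh\eta\ne0$ and
\begin{align}\label{eq:key}
\Re\frac{N}{\sinh\eta}=2Y_2+\frac{\cosh a\,\sin\theta}{|\sinh\eta|^2}\Big[K\cosh(x-2a)+(Y_1-3Y_3)\cos\theta\Big]>0\,,
\end{align}
by \Eq{eq:weak}. Hence no root lies on the positive imaginary axis either.

The number of roots in the quadrant therefore does not change if we increase $K$. For $K\to\infty$, two roots behave as $\lambda^2\simeq-3Y_3z/K$ and two as $\lambda^2\simeq-Kz/(3Y_3)$. These have $\Im\lambda^2<0$ and lie outside the quadrant, as does the root near $-1$. The sixth root has $\sigma\simeq\sinh\mu\,\sum_kkY_k/K$ and lies inside.

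There is thus exactly one root. It is simple, and hence holomorphic in $\mu$. On the real axis $\sigma_0'>0$, so the continuation of $\sigma_0$ to small $\theta>0$ enters the quadrant and coincides with this root. This proves (A).

By reflection, $\sigma_0$ is holomorphic in the whole strip $|\Im\mu|<\pi$. It extends continuously to each edge, because its set of limit values at a boundary point is connected and consists of roots of \Eq{eq:poly}.

The second statement holds for the full expansion (\ref{eq:sectors}). A prime on a sum excludes the sector $(0,1)$.

\medskip
\noindent\textbf{(B)} \emph{Let $x\ge0$ and $y>0$ satisfy}
\begin{align}\label{eq:rouche}
{\sum_{b,s}}'\,|s\,p_{bs}|\,\sinh(bx+|s|y)<K\sinh y\,.
\end{align}
\emph{Then for every $\mu$ with $|\Re\mu|\le x$, $N(\mu,\cdot)$ has exactly one zero in the rectangle $|\Re\sigma|<y$, $|\Im\sigma|<\pi/2$, and it is simple.}

\medskip
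Write $N=K\sinh\sigma+G$, with $G=-\sum's\,p_{bs}\sinh(b\mu-s\sigma)$. For each sector with $s\ne0$ put $U=bx+|s|y\ge y$, so that $\cosh U/\cosh y\le\sinh U/\sinh y$. On the vertical sides of the rectangle we use the norm
\begin{align}
\|\zeta\|^2=\Big(\frac{\Re\zeta}{\sinh y}\Big)^2+\Big(\frac{\Im\zeta}{\cosh y}\Big)^2\,.
\end{align}
There $\|\sinh\sigma\|=1$ and $\|\sinh(b\mu-s\sigma)\|\le\sinh U/\sinh y$, which gives $\|G\|<K$.

On the horizontal sides, $\sigma=a\pm i\pi/2$, we have $|\sinh\sigma|=\cosh a$. Since $\cosh(bx+|s|a)/\cosh a$ increases for $a\ge0$,
\begin{align}
|\sinh(b\mu-s\sigma)|\le\cosh(bx+|sa|)\le\cosh a\,\frac{\sinh U}{\sinh y}\,,
\end{align}
which gives $|G|<K\cosh a$. Thus $K\sinh\sigma+\tau G$ has no zero on the boundary for any $\tau\in[0,1]$, and (B) follows from the argument principle.

By uniqueness, this zero is odd and $2\pi i$-periodic in $\mu$, and it is real on the lines $\Im\mu=0$ and $\Im\mu=\pi$. It is the continuation of $\sigma_0$.

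\section{Baryon-strangeness correlations and strangeness neutrality}\label{sec:cbs}

Consider a Boltzmann gas obeying \Eq{eq:weak}, and define the spectral function
\begin{align}
\xi(u)=\frac2\pi\,\Im\sigma_0(u+i\pi-i0)\,.
\end{align}
By (A) it takes values in $[0,1]$. It is even, because $\sigma_0(-\bar\mu)=-\overline{\sigma_0(\mu)}$. The function $\Im\sigma_0$ is bounded and harmonic for $0<\Im\mu<\pi$, and it vanishes on the real axis. The Poisson formula for a strip \cite{Widder} therefore gives
\begin{align}
\Im\sigma_0(x+i\theta)=\frac14\int_{-\infty}^\infty du\,\frac{\xi(u)\,\sin\theta}{\cosh(x-u)+\cos\theta}\,.
\end{align}
The $\theta$-derivative at $\theta=0$ equals $\sigma_0'(x)$. With \Eq{eq:rel} we obtain our first main result,
\begin{align}\label{eq:spec}
C_{BS}(\mu)=\frac32\int_{-\infty}^\infty du\;\xi(u)\,w(\mu-u)\,,\qquad
w(u)=\frac{1}{4\cosh^2(u/2)}\,,\qquad 0\le\xi\le1\,.
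\end{align}
Integration over $\mu$ yields
\begin{align}\label{eq:specmu}
\sigma_0(\mu)=\frac12\int_0^\infty du\;\xi(u)\,\frac{\sinh\mu}{\cosh\mu+\cosh u}\,.
\end{align}
The hadron spectrum and the temperature enter only through $\xi$. The gas in \Eq{eq:toy} has the step function $\xi=\Theta(|u|-u_0)$. Free quarks, with $\sigma_0=\mu/3$, also fit this form, with $\xi=2/3$.

To extract bounds we use the bathtub principle \cite{LL}. Let $W\ge0$ be a weight and $r$ an increasing function. Among all $0\le\xi\le1$ with a given value of $\int\xi W$, the integral $\int\xi Wr$ is largest for a step $\Theta(u-u_1)$. This follows by integrating $[\Theta(u-u_1)-\xi(u)]\,[r(u)-r(u_1)]\,W(u)\ge0$.

First take $W=w(\mu-u)$, which has unit integral, and $r=\tanh[(u-\mu)/2]$, so that $Wr=\partial_\mu W$. The step gives $C_{BS}=3f/2$ and $C_{BS}'=3f(1-f)/2$, with $f=1/(1+e^{u_1-\mu})$. The reversed step gives the minimum. Hence, for all real $\mu_B$,
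\begin{align}\label{eq:slope}
0\le C_{BS}\le\frac32\,,\qquad
\bigg|\,T\,\frac{\partial C_{BS}}{\partial\mu_B}\bigg|\le C_{BS}\Big(1-\frac23\,C_{BS}\Big)\,,
\end{align}
where the derivative is taken at fixed $T$ along the neutral line.

Next we fix the zero-density value $C_0=3\int_0^\infty\xi w\,du$. For $u>0$ take $W=w(u)$ and
\begin{align}
r(u)=\frac{w(\mu-u)+w(\mu+u)}{2\,w(u)}=\frac{(1+\cosh\mu\,\cosh u)(1+\cosh u)}{(\cosh\mu+\cosh u)^2}\,.
\end{align}
With $c=\cosh u$ and $m=\cosh\mu\ge1$ we have $\partial_c\ln r=(c+1/m)^{-1}+(c+1)^{-1}-2(c+m)^{-1}\ge0$, so $r$ increases. The maximizing step sits at
\begin{align}\label{eq:u0}
u_0=\ln\Big(\frac{3}{C_0}-1\Big)\,.
\end{align}
For all $\mu\ge0$ we therefore find
\begin{align}\label{eq:upper}
C_{BS}(\mu)\le\frac32\,\frac{\cosh\mu+e^{-u_0}}{\cosh\mu+\cosh u_0}\,,\qquad
\sigma_0(\mu)\le\frac12\ln\frac{1-s_1+s_1e^{\mu}}{1-s_1+s_1e^{-\mu}}\,.
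\end{align}
Expanding the second inequality gives
\begin{align}\label{eq:s3}
s_3\le\frac16\,s_1(1-s_1)(1-2s_1)\,.
\end{align}

The bounds (\ref{eq:upper}) and (\ref{eq:s3}) become equalities for $Y_2,Y_3\to0$. The same gases approach the limits in \Eq{eq:slope}, and saturate the slope bound when $K/Y_1\to\infty$ at fixed $\mu-u_0$. None of these bounds can therefore be improved without further input.

This turns the qualitative discussion of \cite{RFP} into a test. Values of $C_{BS}$ above unity are compatible with a hadron gas, but only where \Eq{eq:upper} allows them. A value above $3/2$, or a slope $|\partial C_{BS}/\partial\mu_B|$ above $3/(8T)$, cannot be produced by adding or moving resonances within \Eq{eq:weak}. It requires physics outside the sectors of \Eq{eq:gas}.

\section{QCD phase structure and thermodynamics}\label{sec:thermo}

We now locate the singularity of the Boltzmann gas, assuming \Eq{eq:strong}. On the line $\mu=x+i\pi$, with $\sigma=-y$, the strangeness density is real. Define
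\begin{align}\label{eq:F}
F(x,y)=-N(x+i\pi,-y)=K\sinh y-\sum_{k=1}^3kY_k\sinh(x+ky)\,,
\end{align}
so that $F_y=\chi_2^S$ and $F_x=-\chi_{11}^{BS}<0$. The zeros of $F$ form the curve $x=X(y)$, where
\begin{align}\label{eq:X}
X(y)=\ln\frac{K\sinh y+\sqrt{K^2\sinh^2y+A(y)A(-y)}}{A(y)}\,,\qquad A(y)=\sum_{k=1}^3kY_ke^{ky}\,.
\end{align}

For $y>0$, the ratio $F(0,y)/\sinh y$ decreases strictly from $K-\sum_kk^2Y_k>0$ to $-\infty$. Hence $X$ is positive exactly on an interval $(0,y_0)$ and vanishes at its ends. On this part of the curve,
\begin{align}
F_{yy}=-\sum_k(k^3-k)\,Y_k\sinh(X+ky)<0\,.
\end{align}
Every stationary point in the interval thus has $X''=F_{yy}/|F_x|<0$. There is consequently only one, a nondegenerate maximum $x_*=X(y_*)>0$.

For $0\le x<x_*$ we have $F(x,y_*)>0$, which is condition (\ref{eq:rouche}). By (B), $\sigma_0$ is holomorphic for $|\Re\mu|<x_*$. On the line $\Im\mu=\pi$ it follows the rising part of the curve. As $x\to x_*$,
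\begin{align}
\sigma_0(x+i\pi)=-y_*+\sqrt{\frac{2(x_*-x)}{|X''(y_*)|}}+O(x_*-x)\,.
\end{align}
This is a square-root branch point, at which $\chi_2^S=0$ and $\chi_{11}^{BS}\ne0$. By \Eq{eq:rel}, both $C_{BS}$ and $P''$ diverge there.

By (A), $\sigma_0$ is also holomorphic for $|\Im\mu|<\pi$. The two strips together cover the open disc of radius $|x_*+i\pi|$, so no singularity is closer. Moreover, $\xi$ vanishes for $|u|<x_*$, and \Eq{eq:spec} gives $C_0\le3\int_{x_*}^\infty w\,du=3/(1+e^{x_*})$. This proves our second main result: the Taylor series of $\mu_{S0}$, $C_{BS}$ and $P$ in $\mu_B/T$ have the radius of convergence
\begin{align}\label{eq:radius}
R=\sqrt{\pi^2+x_*^2}\,,\qquad 0<x_*=\max_{y>0}X(y)\le\ln\Big(\frac{3}{C_{BS}(T,0)}-1\Big)\,.
\end{align}
The upper bound is attained for $Y_2,Y_3\to0$. At fixed $\mu_S$ the same gas has an infinite radius of convergence.

\medskip
The equation of state can nevertheless be recovered from the Taylor coefficients. We use the variable $v=\sinh^2(\mu/2)$, which up to a factor is the one employed for rational approximations at $\mu_S=0$ in \cite{Adam}. Consider
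\begin{align}
h=\frac{\chi_1^B}{\sinh\mu}-Y_0=\sum_{k=1}^3Y_k\,\frac{\sinh(\mu-k\sigma_0)}{\sinh\mu}\,.
\end{align}
Since $\sigma_0$ is odd about both $\mu=0$ and $\mu=i\pi$, $h$ is holomorphic in the $v$-plane cut along $v\le-\cosh^2(x_*/2)$.

For $|z|\to\infty$, four roots of \Eq{eq:poly} grow like $|z|^{1/2}$. The other two approach the zeros of $Y_1\lambda^2+2Y_2\lambda+3Y_3$, which have negative real part. Our root has $\Re\lambda\ge0$, so it is one of the first four. It follows that $h=O(|v|^{-1/2})$.

The upper side of the cut is $\mu=u+i\pi-i0$ with $u>x_*$. There $\sigma_0=a+i\varphi$ with $0\le\varphi\le\pi/2$. Set $I_k=Y_k\cosh(u-ka)\sin k\varphi$, so that $I_1,I_2\ge0$. The imaginary part of the neutrality condition reads $I_1+2I_2+3I_3=K\cosh a\,\sin\varphi$. Therefore
\begin{align}
\Im\chi_1^B=I_1+I_2+I_3=\frac13\big(K\cosh a\,\sin\varphi+2I_1+I_2\big)\ge0\,.
\end{align}
Cauchy's formula for $h$ now gives a representation of the neutral baryon density with a positive weight,
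\begin{align}\label{eq:specn}
\chi_1^B(\mu)=Y_0\sinh\mu+\frac1\pi\int_{x_*}^\infty du\;\Im\chi_1^B(u+i\pi-i0)\,\frac{\sinh\mu}{\cosh\mu+\cosh u}\,.
\end{align}
The last factor equals $2\sum_{n\ge1}(-1)^{n+1}e^{-nu}\sinh n\mu$ for $|\Re\mu|<u$. The Fourier coefficients of the neutral baryon density thus alternate in sign to all orders. At $\mu_S=0$ this pattern is attributed to baryonic repulsion \cite{Vovchenko}. At neutrality it arises without any interaction.

Substituting $t=1/\cosh^2(u/2)$ in Eqs.~(\ref{eq:specmu}) and (\ref{eq:specn}) shows that both $g=\sigma_0/\sinh\mu$ and $g=\chi_1^B/\sinh\mu$ are Stieltjes functions,
\begin{align}
g(v)=\int_0^{t_*}\frac{d\nu(t)}{1+tv}\,,\qquad d\nu\ge0\,,\qquad t_*=\frac{1}{\cosh^2(x_*/2)}\,.
\end{align}
The moment $\nu_j=\int t^jd\nu$ is fixed by the Taylor coefficients of $g\sinh\mu$ through order $\mu^{2j+1}$. The standard Pad\'e bounds for such functions \cite{BGM} then apply, and we recall their derivation. For $v>0$ define
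\begin{align}
L_n[\nu]=\max_{\deg r<n}\int\big[2r(t)-(1+tv)\,r(t)^2\big]\,d\nu\,,\qquad
U_n[\nu]=\nu_0-v\,L_n[t\nu]\,.
\end{align}
These rational functions of $v$ depend only on $\nu_0,\dots,\nu_{2n-1}$ and on $\nu_0,\dots,\nu_{2n}$, respectively. Completing the square gives $g-L_n=\min_q\int q^2\,d\nu/(1+tv)$, where $q$ runs over polynomials of degree at most $n$ with $q(-1/v)=1$. Choosing for $q$ the Chebyshev polynomial of the interval $[0,t_*]$, and repeating the argument for $t\,d\nu$, we find
\begin{align}\label{eq:pade}
0\le g-L_n\le4\rho^{2n}g\,,\qquad 0\le U_n-g\le4\rho^{2n}\nu_0\,,\qquad
\rho=\frac{\sqrt{1+t_*v}-1}{\sqrt{1+t_*v}+1}<\tanh^2\frac\mu4\,.
\end{align}
The bounds converge geometrically at every real $\mu_B$, including $\mu_B>RT$. For example, with $c_n=P^{(n)}(0)$, the sixth-order expansion gives, for all $\mu>0$,
\begin{align}
\frac{\nu_0^2}{\nu_0+\nu_1v}\le\frac{\chi_1^B}{\sinh\mu}\le\nu_0-\frac{\nu_1^2\,v}{\nu_1+\nu_2v}\,,
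\end{align}
where $\nu_0=c_2$, $\nu_1=\frac23(c_2-c_4)$ and $\nu_2=\frac2{15}(c_6-5c_4+4c_2)$.

\medskip
We now go beyond the Boltzmann gas. Assume that the full expansion (\ref{eq:sectors}) converges absolutely in a neighborhood of $|\Re\mu|\le\bar x$, $|\Re\sigma|\le\bar y$. We measure the strange sectors that are missing from \Eq{eq:gas} by
\begin{align}\label{eq:eps}
\begin{split}
\epsilon_M&=\frac1K\sum_{s\ge2}s^2\,|p_{0s}|\,e^{(s-1)\bar y}\,,\\
\epsilon_B&=\frac1{Y_1}\sum_{\substack{b\ge1,\ s\ne0\\ (b,s)\ne(1,1),(1,2),(1,3)}}|s|\max(b,|s|)\,|p_{bs}|\,e^{(b-1)\bar x+(|s|-1)\bar y}\,.
\end{split}
\end{align}
Their signs are arbitrary. Suppose that $\epsilon_M,\epsilon_B<1$, and introduce two Boltzmann gases by the replacements $K\to K_\pm=(1\pm\epsilon_M)K$ and $Y_1\to Y_{1\pm}=(1\mp\epsilon_B)Y_1$. Denote their functions (\ref{eq:F}) and (\ref{eq:X}) by $F_\pm$ and $X_\pm$, and their maxima by $x_\pm=X_\pm(y_\pm)$. We require that both obey \Eq{eq:strong}, and that
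\begin{align}\label{eq:hyp}
x_+<\bar x\,,\qquad y_-<\bar y\,,\qquad X_+(\bar y)<x_-\,.
\end{align}
If $\bar x>x_*$ and $\bar y>y_*$, all these conditions hold for sufficiently small $\epsilon_M$ and $\epsilon_B$.

Our third main result is that the interacting theory then has a singularity at $\mu=x_b+i\pi$, where $\chi_2^S$ vanishes and $C_{BS}$ and $P''$ diverge, and that
\begin{align}\label{eq:general}
x_-\le x_b\le x_+\,,\qquad x_-\le R\le\sqrt{\pi^2+x_+^2}\le\sqrt{\pi^2+\ln^2(K_+/Y_{1+})}\,.
\end{align}

For the proof, note that now $F(x,y)=\sum(-1)^bs\,p_{bs}\sinh(bx+sy)$. For $x,y\ge0$ and integers $b,n\ge1$ we have
\begin{align}
\begin{split}
\sinh ny&\le n\,e^{(n-1)y}\sinh y\,,\\
\sinh(bx+ny)&\le\max(b,n)\,e^{(b-1)x+(n-1)y}\sinh(x+y)\,,\\
\cosh(bx+ny)&\le e^{(b-1)x+(n-1)y}\cosh(x+y)\,.
\end{split}
\end{align}
The first two follow from $1-e^{-2n\alpha}\le n(1-e^{-2\alpha})$ for $\alpha\ge0$. On the rectangle $[0,\bar x]\times[0,\bar y]$ these inequalities imply
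\begin{align}\label{eq:sandwich}
F_-\le F\le F_+\,,\qquad F_x\le-(1-\epsilon_B)\,Y_1\cosh(x+y)<0\,.
\end{align}
They also bound the left-hand side of \Eq{eq:rouche} by $K\sinh y-F_-(x,y)$. Hence (B) applies with $y=y_-$ for every $x<x_-$. The functions $\sigma_0$ and $P$ are thus holomorphic for $|\Re\mu|<x_-$, which gives $R\ge x_-$, and $\sigma_0(i\pi)=0$.

Starting from $\mu=i\pi$, follow the real solution $y(x)=-\sigma_0(x+i\pi)$. By \Eq{eq:sandwich}, $F_y(0,0)>0$. The implicit function theorem continues the solution, with $y'=-F_x/F_y>0$, until $F_y$ vanishes or the solution leaves the rectangle. Let $(x_b,y_b)$ be this endpoint.

By (B), $x_b\ge x_-$. By \Eq{eq:sandwich}, every zero of $F$ in the rectangle obeys $x\le X_+(y)$, so $x_b\le x_+<\bar x$. If $y_b$ were equal to $\bar y$, we would have $x_b\le X_+(\bar y)<x_-$, a contradiction. The endpoint is therefore interior, and $F_y=\chi_2^S$ vanishes there. Since $F_x\ne0$, $C_{BS}$ and $P''$ diverge.

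The path from $0$ through $i\pi$ to $x_b+i\pi$ lies in the disc $|\mu|\le|x_b+i\pi|$, so $R$ cannot exceed this radius. Finally, $F_+\le(K_+-Y_{1+}e^x)\sinh y$ gives $x_+\le\ln(K_+/Y_{1+})$. This proves \Eq{eq:general}.

\medskip
The conditions can be verified at low temperature. Take an ideal gas with Bose and Fermi statistics, a finite hadron list and the physical ground-state masses. For $T\to0$,
\begin{align}\label{eq:masses}
-T\ln(K,Y_1,Y_2,Y_3)\to(m_K,m_\Lambda,m_\Xi,m_\Omega)\approx(496,1116,1318,1672)\ \text{MeV}\,.
\end{align}
Choose $T\bar x=630$ MeV and $T\bar y=210$ MeV. The $n$th term in the fugacity expansion of a hadron of mass $m$ is at most $e^{-(n-1)m/T}$ times the first, and only $n\ge2$ contributes to \Eq{eq:eps}. The combination $m-|B|T\bar x-|S|T\bar y$ is at least $268$ MeV for every strange hadron, and it equals $276$ MeV for the $\Lambda$. Since $2\cdot268-276=260$, both $\epsilon_M$ and $\epsilon_B$ are $O(e^{-250\,\text{MeV}/T})$.

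\Eq{eq:strong} clearly holds in this limit. From \Eq{eq:F} we also have
\begin{align}
\ln\frac{2K_\pm\sinh1}{A_\pm(1)}\le X_\pm(1)\le x_\pm\le\ln\frac{K_\pm}{Y_{1\pm}}\,,\qquad
X_\pm(\bar y)\le\max\Big(0,\,\ln\frac{K_\pm}{2Y_2}-\bar y\Big)\,,
\end{align}
where the last bound uses $\sinh(x+2y)\ge e^{x+y}\sinh y$. Thus $TX_\pm(1)$ and $Tx_\pm$ tend to $620$ MeV, while $TX_\pm(\bar y)\le612\ \text{MeV}+o(1)$. In particular $X_-(\bar y)<X_-(1)$, which forces $y_-<\bar y$. All of \Eq{eq:hyp} is satisfied, and \Eq{eq:general} yields
\begin{align}\label{eq:lowT}
\lim_{T\to0}\,T\,R=m_\Lambda-m_K\approx620\ \text{MeV}\,.
\end{align}
The same proof applies to QCD if \Eq{eq:masses} holds and $\epsilon_M,\epsilon_B\to0$. This is expected from the virial expansion, because hadronic binding energies are far below the margin of $260$ MeV, but for QCD it remains an assumption. The scale in \Eq{eq:lowT} marks the point where hyperons overtake antikaons as carriers of strange quarks. It lies about $300$ MeV below the onset of nuclear matter and involves no phase transition.

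These results bear on the search for the CEP. A Boltzmann gas with $C_0=0.7$, as appropriate near the crossover, has $\pi<R<3.4$. This is close to the estimates from eighth-order lattice series, which give $R\gtrsim2.9$ at $\mu_S=0$ and somewhat more at neutrality \cite{Bollweg22}. We do not claim that the branch point dominates those orders, but a singularity at this distance in neutral data is not by itself evidence of criticality.

The CEP of \cite{Fu26} lies at $\mu_B/T\approx7.6$. By \Eq{eq:radius}, the neutral series of a hadron gas diverges before this point as soon as $C_0>0.0031$. At $T=92$ MeV the Boltzmann weights of $K$, $K^*$, $\Lambda$ and $\Sigma$ already give $C_0\approx0.02$, which implies $R<6$.

In physical units the singularity has $\Im\mu_B=\pi T$. It therefore approaches the real axis on cooling and ends at $620$ MeV, in the range where the CEP is expected. Unlike a critical singularity, it stays on the line $\Im\mu_B/T=\pi$ and is absent from the pressure at fixed $\mu_S$. Analyses at $\mu_S=0$, such as \cite{Adam}, are not affected.

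\section{Conclusions}

We have shown that the relation between strangeness neutrality and baryon-strangeness correlations has a spectral solution in a Boltzmann hadron gas. It provides sharp limits on how large and how steep $C_{BS}$ can be, and a single number, $C_{BS}(T,0)$, bounds $C_{BS}$ and $\mu_{S0}$ at all baryon chemical potentials. The same number bounds the radius of convergence of the strangeness-neutral expansion. This radius is finite because the constraint itself becomes singular, and Pad\'e approximants in $\sinh^2(\mu_B/2T)$ converge beyond it.

The spectral representation and the Pad\'e bounds are proved for the Boltzmann gas only. The singularity persists in interacting matter under conditions on the sector coefficients. We have verified these for the ideal quantum gas at low temperature. Whether QCD satisfies them up to the crossover can be tested in simulations at imaginary chemical potential.

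\end{document}
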